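\documentclass[11pt,a4paper,reqno]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,dx_1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\hp}{\hat p}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

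\begin{document}

\begin{center}
{\Large\bfseries Nonlinear Stability of Planar Shock Waves of Arbitrary Mach Number\\[4pt]
for the Navier--Stokes--Fourier Equations of a Dense Gas in $\R^3$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that planar viscous shocks of every Mach number are nonlinearly stable for the three-dimensional Navier--Stokes--Fourier equations of a sufficiently dense polytropic gas. The pressure obeys the covolume law $p=\rho\theta/(1-b\rho)$, and $1<\gamma\le5/3$. The transport coefficients are constant, and the heat conductivity is either close to Becker's value or lies in an explicit interval. More precisely, there is a number $R_0>1$, independent of $b\ge0$, such that every shock with compression ratio at most $R_0$ satisfies the uniform Evans condition. Small perturbations in $L^1\cap H^5$ then decay like $t^{-1/2}$ in $H^5$ and like $t^{-1}$ in $L^\infty$. If the upstream density satisfies $b\rho_-\ge1/R_0$, this covers the whole shock curve, along which the pressure and temperature ratios are unbounded. No spectral hypothesis and no numerical computation is used. The proof rests on an exact energy identity for the gradient of an adjoint eigenfunction. Its weights are corrected by the viscous stress of the profile, which makes its principal part coercive uniformly up to infinite Mach number.
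\end{abstract}

\section{Introduction}\label{sec:intro}

We study the motion of a viscous, heat-conducting gas in $\R^3$, governed by
\begin{equation}\label{eq:nsf}
\left\{
\begin{aligned}
&\rho_t+\diver(\rho u)=0,\\
&(\rho u)_t+\diver(\rho u\otimes u+pI-S)=0,\\
&E_t+\diver\bigl((E+p)u-Su-\kappa\nabla\theta\bigr)=0.
\end{aligned}
\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the temperature $\theta$. The constitutive relations are those of a covolume (Noble--Abel) gas,
\begin{equation}\label{eq:eos}
p=\frac{\rho\theta}{1-b\rho},\qquad E=\rho\Bigl(c_v\theta+\frac{|u|^2}2\Bigr),\qquad
S=\mu(\nabla u+\nabla u^T)+(\nu-2\mu)(\diver u)I .
\end{equation}
Here $b\ge0$ is the covolume, $0<\rho<1/b$, and $b=0$ is the ideal gas. We put $c_p=c_v+1$ and $\gamma=c_p/c_v$. The coefficients are constant, with $\kappa>0$ and $0<\mu\le\frac34\nu$; the last inequality says that the bulk viscosity is nonnegative. We ask whether a planar shock layer of \eqref{eq:nsf} is stable when its Mach number is far from one.

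In one space dimension, the energy method for shock profiles goes back to Matsumura--Nishihara~\cite{mn}, Goodman~\cite{goodman} and Kawashima--Matsumura~\cite{km}. For isentropic flow, Vasseur--Yao~\cite{vy} and He--Huang~\cite{hh} reached arbitrary amplitude by means of an effective velocity. For heat-conducting flow, Humpherys~\cite{hum} has recently proved spectral stability of sufficiently strong ideal-gas shocks, and Chang--Xu--Zhao~\cite{cxz} have treated a family of finite-amplitude Becker profiles.

In several dimensions, the inviscid problem was analyzed by Majda~\cite{majda}. Zumbrun--Serre~\cite{zs}, Zumbrun~\cite{zumbrun} and Nguyen~\cite{nguyen} reduced viscous stability to a condition on an Evans function. The same condition underlies the small viscosity limit for curved fronts~\cite{gmwz}. Humpherys--Lyng--Zumbrun~\cite{hlz} gave strong numerical evidence that it holds for monatomic and diatomic ideal gases up to infinite amplitude, and left a rigorous proof open.

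The known analytic results concern weak shocks. Freist\"uhler--Szmolyan~\cite{fs} treated artificial viscosity, and Wang--Wang~\cite{ww} treated barotropic flow in $\R\times\mathbb T^2$. Huang--Xu~\cite{hx} proved stability for the full system \eqref{eq:nsf} in $\R^3$ with $b=0$, using a weighted $\dot H^{-1}$ multiplier. Y.~Wang~\cite{yw} lowered the regularity in that theorem, and Li--Li--Li--Yang~\cite{llly} applied the multiplier to the barotropic eigenvalue problem. In all of these works the Mach number is close to one. We remove this restriction for dense gases.

Let $\cU=(\rho,\rho u,E)$. By Galilean invariance and reflection, a Lax shock may be taken to be stationary, with the gas flowing in the direction of increasing $x_1$, supersonically upstream. Let $\bar\cU(x_1)$ be its viscous profile, and let $\rho_-<\rho_+$ be the upstream and downstream densities. We assume that $1<\gamma\le5/3$ and that
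\begin{equation}\label{eq:hyp}
\Bigl|\frac\kappa\nu-c_p\Bigr|\le\eta_0\qquad\text{or}\qquad 15\le\frac\kappa\nu\le c_p .
\end{equation}
The constant $\eta_0=\eta_0(\gamma,\mu/\nu)>0$ is fixed in Proposition~\ref{prop:Q}. The relation $\kappa=c_p\nu$ is that of Becker~\cite{becker}. When the bulk viscosity vanishes, it means that the Prandtl number is $3/4$.

\begin{theorem}\label{thm:main}
Let $1<\gamma\le5/3$ and assume \eqref{eq:hyp}. There is $R_0>1$, depending only on $\gamma$, $\mu/\nu$ and $\kappa/\nu$, with the following property. For every $b\ge0$, every Lax shock profile with
\begin{equation}\label{eq:R}
\rho_+/\rho_-\le R_0
\end{equation}
satisfies the uniform Evans condition \textup{(D)} of Section~\ref{sec:prelim}. Moreover, for each such profile there are $\eps_0,C>0$ such that, if
$\norm{\cU_0-\bar\cU}_{L^1\cap H^5}=\eps_1\le\eps_0$, the solution of \eqref{eq:nsf} with data $\cU_0$ exists globally and
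\begin{equation}\label{eq:rate}
\norm{\cU(t)-\bar\cU}_{H^5}\le C\eps_1(1+t)^{-1/2},\qquad
\norm{\cU(t)-\bar\cU}_{L^r}\le C\eps_1(1+t)^{-(1-1/r)}
\end{equation}
for $2\le r\le\infty$ and $t\ge0$.

In particular, if the upstream state satisfies $b\rho_-\ge1/R_0$, these conclusions hold for the shocks of \emph{all} Mach numbers $1<\mathrm{Ma}<\infty$.
\end{theorem}

\begin{remark}\label{rem:scope}
The last assertion follows from \eqref{eq:R} because $\rho_+<1/b$. The shocks it covers are not weak. Written in terms of the free volume $1/\rho-b$, their profiles are exactly the ideal-gas profiles of the same Mach number (Lemma~\ref{lem:profile}). As $\mathrm{Ma}\to\infty$, the ratios of pressure, temperature and sound speed across the layer tend to infinity. Replacing $p$ by $p-p_\infty$ and $E$ by $E+p_\infty$ leaves \eqref{eq:nsf} unchanged, so the theorem also applies to the Noble--Abel stiffened-gas law used for liquids~\cite{ls}.

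The theorem does not settle the conjecture suggested by~\cite{hlz}. For $b=0$, condition \eqref{eq:R} still restricts the shock to be weak, and there \cite{hx} allows all transport coefficients and a larger class of perturbations. We have not computed $R_0$ or $\eta_0$.
\end{remark}

\medskip\noindent\textbf{Difficulties:}
\begin{itemize}\setlength{\itemsep}{2pt}
\item \textbf{No sonic reference state.} The multiplier of \cite{hx} is evaluated at one sonic state, and all viscous commutators are small errors. In a strong shock the viscous stress of the profile is as large as the pressure, and these commutators are of leading order.
\item \textbf{The cold front of the layer.} Weights derived from the entropy vanish with the temperature. As $\mathrm{Ma}\to\infty$, they lose coercivity in the upstream part of the layer.
\item \textbf{Transverse coupling.} The profile strains the gas in one direction only. It therefore generates vorticity, and it makes the linearized viscous heating anisotropic. The second effect does not become small in a dense gas.
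\end{itemize}

\noindent\textbf{Strategies:}
\begin{itemize}\setlength{\itemsep}{2pt}
\item \textbf{An exact identity for the adjoint gradient.} We estimate the gradient of an adjoint eigenfunction, which is dual to the $\dot H^{-1}$ estimate of \cite{hx}. The density weight and the modified curl are taken from that paper. We combine them with an adjoint version of the effective velocity of \cite{vy,hh}. The result is an identity valid at every amplitude.
\item \textbf{Weights corrected by the viscous stress.} We add multiples of the profile stress to the weights of the dilatation and of the thermal variable, and we redistribute the thermal dissipation by a null form. The principal part is then coercive uniformly in the Mach number.
\item \textbf{A null Lagrangian for the shear.} The determinant of the strain, weighted by the normal stress of the profile, cancels the leading coupling between velocity and shear. It also damps the shear. In a dense gas the remaining terms are of lower order.
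\end{itemize}

\noindent\textbf{Notations:} A prime denotes $d/dx_1$, and $\alpha=\gamma-1=1/c_v$. In quadratic expressions, a product $\varphi\psi$ of two complex unknowns means $\re(\bar\varphi\psi)$, and $\varphi^2=|\varphi|^2$. Except in \eqref{eq:rate}, the constants $c,C>0$ depend only on $\gamma$, $\mu/\nu$ and $\kappa/\nu$ unless other dependence is indicated.

Section~\ref{sec:prelim} describes the profile and derives the adjoint system. Section~\ref{sec:energy} contains the energy identity and the coercivity of its principal part. Section~\ref{sec:global} excludes unstable eigenvalues and proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

From now on $\rho,p,\theta$ denote the profile, and $U$ is its normal velocity. We scale density, velocity and length so that the mass flux, the viscosity $\nu$, and the constant in the momentum balance below are all equal to one. This preserves $\gamma$, $\mu/\nu$ and $\kappa/\nu$, and we write $b$ for the rescaled covolume. Put
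\[
V=U-b,\qquad F=1-V,\qquad W=-U',\qquad q=\kappa\theta',\qquad \sigma=\alpha\kappa .
\]
The profile equations are
\begin{equation}\label{eq:profile}
\rho U=1,\qquad \theta=pV,\qquad p+W=F,\qquad q=c_v\theta-\tfrac12F^2-C_0,
\end{equation}
with a constant $C_0$. The equations for $(V,\theta)$ do not contain $b$, so they are those of the ideal gas. By Gilbarg~\cite{gilbarg}, each Lax shock has a profile, unique up to translation. It converges exponentially to its end states, and $W>0$, $\theta'>0$. The squared Mach number at an end state is $V/(\gamma F)$. Define
\[
\tau=c_v\theta'/W>0,\qquad \Delta=V_--V_+ .
\]
Then $q=\sigma\tau W$, and
\begin{equation}\label{eq:der}
\begin{gathered}
F'=W,\qquad \rho'=\rho^2W,\qquad Vp'=W(p+\alpha\tau),\\
q'=W(\tau-F),\qquad (VW)'=W(V-\alpha\tau-F).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:profile}
We have $\alpha/(2+\alpha)<V<1$ and $0<W<F$. Moreover $q=tVW$, where $t(x_1)>0$ lies between $1$ and $\kappa-c_v$, and
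\begin{equation}\label{eq:Wbound}
(1+\alpha t)W\le F-\frac{\alpha F^2}{2V}.
\end{equation}
In particular $\tau=tV/\sigma$ is bounded. Finally,
\begin{equation}\label{eq:weakprofile}
W\le C\Delta^2,\qquad |V-\gamma F|+|\tau-F|\le C\Delta .
\end{equation}
\end{lemma}

\begin{proof}
Since $p>0$, we have $W<F$ and $V<1$. By \eqref{eq:profile},
\begin{equation}\label{eq:quadratic}
VW+\alpha q=VF-\tfrac\alpha2F^2-\alpha C_0=\tfrac{\gamma+1}2(V_--V)(V-V_+).
\end{equation}
Upstream $V>\gamma F$, so $C_0>0$. This gives \eqref{eq:Wbound} and $V>\alpha F/2$. It also gives $W\le C\Delta^2$ and $V_-+V_+=2\gamma/(\gamma+1)$, whence $|V-\gamma F|\le C\Delta$.

A bounded solution of $y'=k(x_1)y+f$ with $k\ge k_0>0$ is
$y=-\int_{x_1}^\infty \exp(-\int_{x_1}^{z}k)f(z)\,dz$. It has the sign of $-f$ when $f$ has one sign, and $|y|\le\sup|f|/k_0$. With $t_*=\kappa-c_v$, the identities \eqref{eq:der} give
\begin{align*}
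(q-VW)'&=\tfrac\gamma\sigma(q-VW)+\tfrac{c_p-\kappa}{\kappa}VW,\\
(q-t_*VW)'&=(q-t_*VW)+(\kappa-c_p)FW .
\end{align*}
Thus $t$ lies between $1$ and $t_*$. In the same way,
\[
(\tau-F)'=\Bigl(\frac1\sigma+\frac{\alpha\tau}V\Bigr)(\tau-F)-\frac\tau V(V-\gamma F+W)-W
\]
gives $|\tau-F|\le C\Delta$.
\end{proof}

Linearize \eqref{eq:nsf} at the profile and take the Fourier transform in $(x_2,x_3)$. Let $D(\lambda,\xi)$, $\xi\in\R^2$, be the Evans function of the resulting eigenvalue problem. The uniform Evans condition \cite[Section~1.3]{nguyen} is:
\begin{itemize}
\item[(D)] $D$ has no zero with $\re\lambda\ge0$ and $(\lambda,\xi)\ne0$, and it vanishes to exactly first order at the origin along every ray in $\{\re\lambda\ge0\}$.
\end{itemize}
We use three known facts. They hold for any gas with $p_\rho>0$, $c_v>0$ and positive transport coefficients.
\begin{itemize}\setlength{\itemsep}{2pt}
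\item[(E1)] For $\re\lambda\ge0$ and $(\lambda,\xi)\ne0$, the eigenvalue equation is a first-order system whose limits at $x_1=\pm\infty$ are hyperbolic with stable subspaces of equal dimension. The function $D$ vanishes exactly when there is a nonzero decaying solution \cite{zumbrun}. The operator is therefore Fredholm of index zero, and a zero of $D$ yields a nonzero smooth solution of the adjoint equation that decays exponentially with its derivatives.
\item[(E2)] Along each ray, the radial derivative of $D$ at the origin is the inviscid Lopatinski determinant times a constant. This constant is nonzero when the profile is a transversal connection \cite{zs,zumbrun,gmwz}.
\item[(E3)] A compressive Lax shock satisfies the uniform Lopatinski condition if
\[
(1+\Gamma_+)(\rho_+/\rho_--1)\,\mathrm{Ma}_+^2<1,
\]
where $\Gamma_+$ and $\mathrm{Ma}_+$ are the downstream Gr\"uneisen coefficient and Mach number; see \cite{majda} and \cite[Chapter~15]{bs}.
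\end{itemize}

We now write down the adjoint equation. After a rotation, an adjoint solution has the form $(h_0,h,\chi)(x_1)e^{i\xi x_2}$ with $\xi\in\R$ and $h=(h_1,h_2,h_3)$. It makes the first variation of
\[
\begin{split}
\int\Bigl\{&\sum_j\rho u_j\bigl(\partial_jh_0+u\cdot\partial_jh+\mathsf e\,\partial_j\chi\bigr)
+(pI-S):(\nabla h+u\otimes\nabla\chi)\\
&\quad-\kappa\nabla\theta\cdot\nabla\chi-\lambda\rho\,(h_0+u\cdot h+\mathsf e\chi)\Bigr\}\,dx,
\qquad \mathsf e=c_v\theta+\tfrac12|u|^2,
\end{split}
\]
with respect to $(\rho,u,\theta)$ vanish at the profile. Put
\[
T=\rho\lambda-\partial_1 .
\]
The component $h_3$ solves the decoupled equation $Th_3=\mu(\partial_1^2+\partial_2^2)h_3$. Pairing it with $h_3$ shows that $h_3=0$ when $\re\lambda\ge0$. Hence all indices below run over $\{1,2\}$. Define
\begin{equation}\label{eq:vars}
\begin{gathered}
\pi=h_0+Uh_1+\mathsf e\chi,\qquad \Pi_j=\partial_jh_0+U\partial_jh_1+\mathsf e\,\partial_j\chi,\\
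g_j=U\partial_j\chi,\qquad g_{ij}=U\partial_i\partial_j\chi,\qquad s=g_{11}+g_{22},\\
e_{1j}=U(\partial_jh_1+g_j),\qquad e_{2j}=U\partial_jh_2,\qquad
\delta=\frac{e_{11}+e_{22}}V,\qquad d=\rho V\delta,\\
\varpi=e_{21}-e_{12},\qquad n=U\nabla(\rho\varpi),\qquad
a=\Pi+U\nabla d,\qquad X=\diver a .
\end{gathered}
\end{equation}
Thus $e$ is a strain, $\delta$ is its dilatation measured against the free volume, and $\varpi$ is the modified curl. The vector $a$ is the effective velocity. We also set
\begin{equation}\label{eq:aux}
\begin{gathered}
A_1=a_1+Fg_1-\mu n_2,\qquad A_2=a_2+(F-4\mu W)g_2+\mu n_1,\\
\vartheta=\alpha\delta+\sigma s,\qquad \Theta=g_1+\vartheta,\qquad
Y=Fs+W(g_1+\Theta-4\mu g_{22}),\\
Z=X+Y+\rho W(e_{22}+\mu n_2-Fg_1).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:adjoint}
An adjoint solution satisfies
\begin{align}
Ta_1&=\partial_1(p\delta+Z)-\rho W\bigl[e_{22}+\mu n_2+(\tau-F)g_1+\sigma\tau s\bigr],\label{eq:a1}\\
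Ta_2&=\partial_2(p\delta+Z)+\rho W(e_{12}-\tau g_2),\label{eq:a2}\\
T(V\delta)&=Z,\label{eq:delta}\\
Tg_1&=\partial_1\vartheta,\qquad Tg_2=\partial_2\vartheta+\rho Wg_2,\label{eq:g}\\
Te_{11}&=\partial_1A_1+W\Theta,\qquad Te_{12}=\partial_2A_1+Wg_2+\rho We_{12},\label{eq:e1}\\
Te_{21}&=\partial_1A_2,\qquad Te_{22}=\partial_2A_2+\rho We_{22},\label{eq:e2}\\
T\varpi&=\mu\diver n-4\mu\,\partial_1(Wg_2)-\rho W\bigl[2e_{12}+V\partial_2\delta+(F-\tau)g_2\bigr].\label{eq:vort}
\end{align}
\end{lemma}

\begin{proof}
Let $j=(h_1+U\chi,h_2)$. The definitions give
\begin{equation}\label{eq:grad}
\nabla\pi=\Pi+(\tau W\chi-Wj_1,0),\qquad \nabla j_1=\rho(e_{11},e_{12})-(W\chi,0),\qquad \nabla j_2=\rho(e_{21},e_{22}).
\end{equation}
Taking curls, we find
\begin{equation}\label{eq:curl}
\begin{gathered}
\partial_1\Pi_2-\partial_2\Pi_1=\rho W(\tau g_2-e_{12}),\\
\partial_2(\rho e_{11})-\partial_1(\rho e_{12})=\rho Wg_2,\qquad
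\partial_2(\rho e_{21})=\partial_1(\rho e_{22}).
\end{gathered}
\end{equation}
On the profile $p_\rho=pU^2/V$ and $p_\theta=1/V$, and the first two diagonal entries of $pI-S$ are $F$ and $F-2\mu W$. The variations in $\rho$, $\theta$ and $u$ therefore give
\begin{equation}\label{eq:adj}
\lambda\pi=U(\Pi_1+p\delta),\qquad \lambda\chi=\Theta,\qquad \lambda j_i=e_{i1}+A_i,
\end{equation}
where
\[
A=\Pi+\bigl(Fg_1,(F-2\mu W)g_2\bigr)+U\diver\bigl[\mu\rho(e+e^T)+(1-2\mu)dI\bigr].
\]
By \eqref{eq:curl}, the last term equals $U\nabla d+\mu(-n_2,\,n_1-2Wg_2)$. So $A$ is the vector defined in \eqref{eq:aux}.

Differentiating the last two relations in \eqref{eq:adj}, and using \eqref{eq:grad} and \eqref{eq:curl}, gives \eqref{eq:g}--\eqref{eq:e2}. Since
\[
\diver g=s-\rho Wg_1,\qquad \partial_2n_1-\partial_1n_2=\rho Wn_2,
\]
the sum of the equations for $e_{11}$ and $e_{22}$ is \eqref{eq:delta}. The difference of the equations for $e_{21}$ and $e_{12}$ is \eqref{eq:vort}, because
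\[
\partial_1a_2-\partial_2a_1=\rho W(\tau g_2-e_{12}-V\partial_2\delta),\qquad
\partial_1(Fg_2)-F\partial_2g_1=W(1-\rho F)g_2 .
\]

Differentiating the first relation in \eqref{eq:adj} gives
\begin{align*}
T\Pi_1&=\partial_1(p\delta)+\rho W\bigl[e_{11}+Fg_1+U\partial_1d-\mu n_2-p\delta-\tau\Theta\bigr],\\
T\Pi_2&=\partial_2(p\delta)+\rho W(e_{12}-\tau g_2).
\end{align*}
By \eqref{eq:der}, $\rho W(p+\alpha\tau)\delta=p'd=(W-W')d$. The first equation thus becomes
\[
T\Pi_1=\partial_1(p\delta+Wd)-\rho W\bigl[e_{22}+\mu n_2+(\tau-F)g_1+\sigma\tau s\bigr].
\]
Finally, $Z=T(Ud)$ implies $T(U\nabla d)=\nabla Z-(\partial_1(Wd),0)$. Adding these relations proves \eqref{eq:a1} and \eqref{eq:a2}.
\end{proof}

\section{Energy estimates}\label{sec:energy}

We use the weights
\begin{equation}\label{eq:weights}
\hp=F-\alpha W=p+(1-\alpha)W,\qquad H=F^2+\tfrac12VW,\qquad \omega=\rho^m,\qquad B=16,
\end{equation}
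where $m\ge1$ will be chosen in Section~\ref{sec:global}. By \eqref{eq:der},
\begin{equation}\label{eq:wder}
\begin{gathered}
\omega'=m\rho W\omega,\qquad (V\hp)'=W\bigl[\alpha^2\tau+(1-\alpha)(V-F)\bigr],\\
H'=W\ell,\qquad \ell:=\tfrac32F+\tfrac12(V-\alpha\tau).
\end{gathered}
\end{equation}
Let $J=e_{12}e_{21}-e_{11}e_{22}$. The energy density is
\[
\cE=|a|^2+V\hp\,\delta^2+c_vH|g|^2+\rho F(2J+B\varpi^2).
\]
The principal part of the dissipation is
\begin{equation}\label{eq:Q}
\begin{split}
\cQ={}&X^2+X\bigl(Y-(1-\alpha)W\delta\bigr)+\bigl(\tfrac12(V\hp)'+\hp W\bigr)\delta^2-\hp\,\delta Y\\
&+\tfrac12c_vH'|g|^2+(\delta+\kappa s)(H'g_1+Hs)+\tfrac43\mu\kappa\,\cK,
\end{split}
\end{equation}
where $\cK=2H(g_{12}^2-g_{11}g_{22})+H'(g_2g_{12}-g_1g_{22})$. Note that $\cQ$ does not depend on $b$.

\begin{proposition}\label{prop:identity}
Every exponentially decaying adjoint solution satisfies
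\begin{equation}\label{eq:identity}
\re\lambda\int\omega\rho\,\cE\dd+\int\omega\,\mathcal D\dd=0,\qquad
\mathcal D=\cQ+B\mu\rho F|n|^2+\rho W(\cR_1+\cR_2+m\cF),
\end{equation}
where
\begin{align*}
\cR_1={}&J+\mu\bigl[(a_1+e_{22})n_2+e_{12}n_1\bigr]+B\bigl(\tfrac12\varpi^2+\mu\varpi n_1\bigr),\\
\cR_2={}&(X-\hp\delta)(e_{22}+\mu n_2-Fg_1)+a_1\bigl((\tau-F)g_1+\sigma\tau s\bigr)+(Fe_{22}-c_vHg_1)\vartheta\\
&+g_2\bigl[\tau a_2+(F-4\mu W)e_{12}-F(A_2+e_{21})-c_vHg_2-\tfrac{16}3\mu\kappa Hg_{12}-4\mu B(Fn_1+W\varpi)\bigr]\\
&+B\rho F\bigl[\varpi\bigl(\tfrac12\varpi+2e_{12}+(F-\tau)g_2\bigr)-V\delta n_2\bigr],\\
\cF={}&\tfrac12|a|^2+a_1(p\delta+Z)+\tfrac12V\hp\,\delta^2+c_vH\bigl(\tfrac12|g|^2+g_1\vartheta\bigr)+\tfrac83\mu\kappa Hg_2g_{12}\\
&+\rho F\bigl[J+e_{12}A_2-e_{22}A_1+B\varpi\bigl(\tfrac12\varpi+\mu n_1-4\mu Wg_2\bigr)\bigr].
\end{align*}
\end{proposition}

\begin{proof}
For a real weight $w(x_1)$,
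\[
\int w(\varphi\,T\psi+\psi\,T\varphi)\dd=\int(2\rho w\re\lambda+w')\varphi\psi\dd,
\]
and $\varphi\,\partial_2\psi=-\psi\,\partial_2\varphi$ pointwise. In each step below we move all terms to the left and integrate by parts. The terms containing $\re\lambda$ add up to the first integral in \eqref{eq:identity}. We list the other terms of the integrand, divided by $\omega$.

\step{Step 1. Effective velocity and dilatation.}
Pair \eqref{eq:a1}--\eqref{eq:a2} with $\omega a$, and \eqref{eq:delta} with $\omega\hp\delta$. This gives
\begin{align*}
&(X-\hp\delta)Z+p\delta X+\bigl(\tfrac12(V\hp)'+\hp W\bigr)\delta^2
+m\rho W\bigl[\tfrac12|a|^2+a_1(p\delta+Z)+\tfrac12V\hp\,\delta^2\bigr]\\
&\qquad+\rho W\bigl[a_1\bigl(e_{22}+\mu n_2+(\tau-F)g_1+\sigma\tau s\bigr)-a_2(e_{12}-\tau g_2)\bigr].
\end{align*}

\step{Step 2. The thermal variable.}
Pair \eqref{eq:g} with $c_v\omega Hg$. Since $c_v\vartheta=\delta+\kappa s$, this gives
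\[
\tfrac12c_vH'|g|^2+(\delta+\kappa s)(H'g_1+Hs)-c_v\rho WH(\vartheta g_1+g_2^2)
+m\rho Wc_vH\bigl(\tfrac12|g|^2+g_1\vartheta\bigr).
\]
We have $g_1g_{22}=-g_2g_{12}$. An integration by parts with the weight $\omega HU^2$ shows that
\[
\int\omega Hg_{11}g_{22}\dd=\int\omega\bigl[Hg_{12}^2+\bigl(H'+(m-2)\rho WH\bigr)g_2g_{12}\bigr]\dd .
\]
We may therefore add $\frac43\mu\kappa\bigl[\cK+2(m-2)\rho WHg_2g_{12}\bigr]$ to the integrand.

\step{Step 3. The null Lagrangian.}
Pair the equations \eqref{eq:e1}--\eqref{eq:e2} for $e_{11},e_{12},e_{21},e_{22}$ with $\omega\rho F$ times $-e_{22},e_{21},e_{12},-e_{11}$, respectively. By \eqref{eq:curl}, the terms containing $\nabla A$ integrate to
\[
\int\rho\bigl[(\omega F)'(e_{22}A_1-e_{12}A_2)+\omega FWg_2A_2\bigr]\dd .
\]
Since $(\omega\rho F)'=\omega\rho W(1+\rho F+m\rho F)$, the contribution of this step is
\[
\rho W\bigl[(1+m\rho F)(J+e_{12}A_2-e_{22}A_1)-Fg_2(A_2+e_{21})+Fe_{22}\Theta\bigr].
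\]
Its part $\rho W(e_{12}a_2-e_{22}a_1)$ cancels the corresponding terms of Step~1.

\step{Step 4. The modified curl.}
Pair \eqref{eq:vort} with $B\omega\rho F\varpi$, and use
$\partial_1(\omega\rho F\varpi)=\omega\rho[Fn_1+W(1+m\rho F)\varpi]$. This gives
\begin{align*}
&B\mu\rho F\bigl(|n|^2-4Wg_2n_1\bigr)+B\rho W(1+m\rho F)\,\varpi\bigl(\tfrac12\varpi+\mu n_1-4\mu Wg_2\bigr)\\
&\qquad+B\rho^2WF\bigl[\varpi\bigl(\tfrac12\varpi+2e_{12}+(F-\tau)g_2\bigr)-V\delta n_2\bigr].
\end{align*}
Adding the four contributions and inserting \eqref{eq:aux} proves \eqref{eq:identity}.
\end{proof}

The next proposition is the central estimate. Through \eqref{eq:aux} and \eqref{eq:wder}, we regard $\cQ$ as a quadratic form in the independent variables $X,\delta,g_1,g_2,g_{11},g_{12},g_{22}$, with parameters $V,W,\tau,\kappa,\mu$.

\begin{proposition}\label{prop:Q}
Let $1<\gamma\le5/3$ and $0<\mu\le3/4$. There is $\eta_0>0$ such that, under \eqref{eq:hyp}, at every point of every shock profile we have $\hp\ge F/2$ and
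\begin{equation}\label{eq:coercive}
\cQ\ge c\,\cN,\qquad \cN:=X^2+W(\delta^2+|g|^2)+(F^2+W)(g_{11}^2+g_{12}^2+g_{22}^2).
\end{equation}
The constant $c$ is independent of the Mach number.
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1. Reduction to a scalar inequality.}
The form $\cQ$ is affine in $\mu$. At $\mu=0$ it coincides with the form for $\mu=3/4$, evaluated at $(g_{11},g_{12},g_{22})=(s,0,0)$. Hence \eqref{eq:coercive} for $\mu=3/4$ implies \eqref{eq:coercive} for $0<\mu\le3/4$, with constant $4\mu c/3$. Let $\mu=3/4$, and put
\[
k=\sigma W,\qquad r=F-k,\qquad G=F+k-3W,\qquad N=H-\tfrac12k\ell,\qquad w=g_1+\sigma g_{11}.
\]
Then $Y=Y_0+\alpha W\delta$, where $Y_0=2Ww+rg_{11}+Gg_{22}$. Completing squares gives
\begin{equation}\label{eq:squares}
\begin{split}
\cQ={}&\bigl(X+\tfrac12Y_0+(\alpha-\tfrac12)W\delta\bigr)^2
+\tfrac12c_vW\ell\,(g_2+\sigma g_{12})^2+\kappa(H+N)g_{12}^2\\
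&+\beta W\delta^2+\delta L+\cG-\tfrac14Y_0^2,
\end{split}
\end{equation}
with
\[
\beta=\frac{1-\alpha}2+\frac{\alpha^2\tau}2-\frac W4,\qquad
\cG=\tfrac12c_vW\ell\,w^2+\kappa Ng_{11}^2+\kappa Hg_{22}^2 .
\]
Here $L=H'g_1+Hs-(F-\frac12W)Y_0=L_0w+L_1g_{11}+L_2g_{22}$, where
\begin{gather*}
L_0=W(\ell-2F+W),\qquad L_1=\tfrac12W\bigl[V-\sigma(V-\alpha\tau)+r-\sigma F\bigr],\\
L_2=W\bigl[\tfrac12V+\tfrac12F+(3-\sigma)(F-\tfrac12W)\bigr].
\end{gather*}
In Steps 2 and 3 we will have $\ell\ge c$ and $N\ge c(F^2+W)$. The Cauchy--Schwarz inequality gives $Y_0^2\le M_1\cG$ and $L^2\le M_2\cG$, where
\[
M_1=\frac{8\alpha W}\ell+\frac1\kappa\Bigl(\frac{r^2}N+\frac{G^2}H\Bigr),\qquad
M_2=\frac{2\alpha L_0^2}{W\ell}+\frac1\kappa\Bigl(\frac{L_1^2}N+\frac{L_2^2}H\Bigr).
\]
By \eqref{eq:squares}, the bound \eqref{eq:coercive} follows once we know that, for some constant $M<4$,
\begin{equation}\label{eq:goal}
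\beta\ge c,\qquad M_1\le M,\qquad M_2\le(1-c)(4-M)\beta W .
\end{equation}

\step{Step 2. The case $15\le\kappa\le c_p$.}
Here $\alpha\le1/14$ and $\sigma\le\gamma$. Lemma~\ref{lem:profile} gives $\kappa-c_v\le t\le1$. We use only the consequences
\[
W\le F,\qquad k\le F,\qquad 0\le\alpha\tau\le V/15 .
\]
They imply $\hp\ge F/2$, $\beta\ge3/14$, $|G|\le2F$ and
\[
\tfrac32F+\tfrac7{15}V\le\ell\le\tfrac32,\qquad
N\ge F^2-\tfrac34kF+\tfrac{13}{56}VW\ge\max\bigl\{Fr,\ \tfrac14F^2+\tfrac{13}{56}VW\bigr\}.
\]
Thus $M_1\le\frac{16}3\alpha+\frac5{15}<1$. Next,
\[
|L_0|\le W\ell,\qquad |L_1|\le\tfrac12W(V+\gamma F),\qquad |L_2|\le W\bigl(\tfrac12V+\tfrac72F-\tfrac32W\bigr).
\]
The Cauchy--Schwarz inequality, together with $V+F=1$, gives
\[
\frac{L_1^2}{WN}\le\tfrac{14}{13}V+\gamma^2W\le1.15,\qquad
\frac{L_2^2}{WH}\le\frac V2+F\max_{0\le y\le1}y\bigl(\tfrac72-\tfrac32y\bigr)^2\le4.24 .
\]
Therefore $M_2/W\le\frac3{14}+\frac{5.39}{15}<0.58$, while $3\beta>0.64$. This proves \eqref{eq:goal} with $M=1$.

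\step{Step 3. The case $\kappa=c_p\le15$.}
Now $t=1$, $\sigma=\gamma$ and $V=\gamma\tau$. Put $\eps=1/c_p\in[\frac1{15},\frac25]$. We use only \eqref{eq:Wbound}, which reads $r\tau\ge\eps F^2/2$. In particular $k<F$ and $\hp\ge\frac35F$. We have
\[
\beta=\frac{1-\alpha}2F+\frac\tau2-\frac W4,\quad \ell=\frac{3F+\tau}2,\quad
H=F^2+\frac{k\tau}2,\quad N=\frac{F^2+3Fr+k\tau}4 .
\]
All quantities are homogeneous in $(F,k,\tau)$, so we may normalize $F=1$. Then
\begin{equation}\label{eq:constraint}
0<k<1,\qquad r=1-k,\qquad W=(1-\eps)k,\qquad \tau\ge\frac\eps{2r}\ge\tau_0:=\frac{27}8\eps k^2 .
\end{equation}

We first bound $M_1$. Since $G=r+(3\eps-1)k$, convexity gives
\[
\eps G^2\le\eps r+\eps(1-3\eps)^2k\le\tfrac25r+\tfrac1{20}k .
\]
Using also $N\ge r$ and $\tau\ge\eps/(2r)$, we obtain
\[
M_1=\eps\Bigl(\frac{16k}{3+\tau}+\frac{r^2}N+\frac{G^2}H\Bigr)
\le\frac{32r(1-r)}{1+15r}+\frac1{20}+\frac34r\le\frac85 .
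\]
The last inequality is equivalent to $20.75r^2-9.5r+1.55\ge0$, which has negative discriminant. We take $M=8/5$.

Next, $M_2=\eps k(t_0+t_1+t_2)$, where
\[
t_0=\frac{(\tau-1+2W)^2}{3+\tau},\qquad
t_1=\frac{k\,(1-(1-\eps)r)^2}{1+3r+k\tau},\qquad
t_2=\frac{k\,(\tau/2+\zeta)^2}{1+k\tau/2},
\]
and $\zeta=\frac52-\frac72\eps-\frac12(1-\eps)(2-3\eps)k>0$. By the Cauchy--Schwarz inequality, $t_2\le\tau/2+k\zeta^2$.

In $\eps t_1$, replace $\tau$ by $\eps/(2r)$. The resulting bound increases with $\eps$, so
\[
\eps t_1\le\frac{0.4\,k\,(1-0.6r)^2}{0.8+3r+0.2/r}\le\frac k7 .
\]
For the last step, note that $2.8(1-0.6r)^2\le2.8-2.35r$ and $5.35r+0.2/r\ge2$.

Since $\zeta$ is concave in $\eps$, it lies below its tangent at $\eps=1/3$:
\[
\zeta\le\hat\zeta:=\bigl(\tfrac52-\tfrac56k\bigr)-\bigl(\tfrac72-\tfrac32k\bigr)\eps .
\]
The cubic $\eps\hat\zeta^2$ is concave for $0\le\eps\le10/21$, so it also lies below its tangent at $1/3$. Hence
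\[
\eps\zeta^2\le\Lambda:=\tfrac1{27}(4-k)\bigl[4-k+(1-3\eps)(3-2k)\bigr].
\]
Collecting these bounds, we get $\bigl(\frac{12}5\beta W-M_2\bigr)/k\ge\Psi$, where
\[
\Psi=\frac65-\frac{12}5\eps-\frac35(1-\eps)^2k+\Bigl(\frac65-\frac{17}{10}\eps\Bigr)\tau-\eps t_0-\frac k7-k\Lambda .
\]

Because $\partial_\tau t_0\le1$, we have $\partial_\tau\Psi\ge0.12$. Let $\Psi_0(\eps,k)$ be obtained from $\Psi$ by putting $\tau=\tau_0$ and replacing $\eps t_0$ by $\frac25t_0$. Then
\[
\Psi\ge\Psi_0+0.12(\tau-\tau_0).
\]
At $\tau=\tau_0$, the function $t_0$ is the square of an affine function of $\eps$ divided by a positive affine function, so it is convex in $\eps$. Hence $\Psi_0$ is concave in $\eps$, and it suffices to prove $\Psi_0>0$ on $0\le k\le1$ at the two endpoints.

At $\eps=1/15$ we have $\tau_0=0.225k^2$ and $t_0\le0.4$. Also $k\Lambda\le k(25.6-14.2k)/27\le0.43$. Thus
\[
\Psi_0\ge(1.04-0.666k+0.244k^2)-0.16-0.43\ge0.028 .
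\]
At $\eps=2/5$ we have $\tau_0=1.35k^2$ and $\Lambda\le(13.6-5.2k)/27$. Thus
\[
\Psi_0\ge0.24-0.863k+0.894k^2-\frac25\,\frac{(1.35k^2+1.2k-1)^2}{3+1.35k^2}.
\]
Multiplying by $3+1.35k^2$, the right side becomes
\begin{align*}
&0.32-1.629k+3.51k^2-2.46105k^3+0.4779k^4\\
&\qquad\ge(1-0.8k)(0.32-1.38k+1.6k^2)+k^2(0.8-1.19k+0.47k^2).
\end{align*}
The inequality holds coefficient by coefficient. Both quadratics have negative discriminant, so this expression is positive on $[0,1]$.

We conclude that $\Psi\ge c(1+\tau)$. Since $\Psi\le\frac{12}5\beta\le C(1+\tau)$, this gives the last inequality in \eqref{eq:goal}. Undoing the normalization, it also gives $\beta\ge c(F+\tau)\ge c$.

\step{Step 4. The case $|\kappa-c_p|\le\eta_0$.}
By Lemma~\ref{lem:profile}, $|t-1|\le\eta_0$. Put $W_0=(1+\alpha t)W/\gamma$. By \eqref{eq:Wbound}, the parameters
\[
(V,W,\tau,\kappa)\ \text{ replaced by }\ (V,W_0,V/\gamma,c_p)
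\]
satisfy the conditions used in Step~2 if $c_p\ge15$, and those used in Step~3 if $c_p\le15$. So \eqref{eq:coercive} holds for them. Now
\[
\cQ=X^2+FXs+\kappa F^2\bigl[s^2+\tfrac83\mu(g_{12}^2-g_{11}g_{22})\bigr]+W\cQ_1,
\]
where the coefficients of $\cQ_1$ are polynomials in the bounded parameters. Passing back to $(V,W,\tau,\kappa)$ changes $W$, $\tau$ and $\kappa$ by relative amounts $O(\eta_0)$. It therefore changes $\cQ$ by at most $C\eta_0\cN$. For small $\eta_0$, both \eqref{eq:coercive} and $\hp\ge F/2$ persist.
\end{proof}

\section{Global existence and time decay}\label{sec:global}

It remains to control the terms in $\mathcal D$ other than $\cQ$. We eliminate $e_{11}=V\delta-e_{22}$ and $e_{21}=e_{12}+\varpi$, so that
\begin{equation}\label{eq:J}
J=e_{12}^2+e_{22}^2+e_{12}\varpi-V\delta e_{22}.
\end{equation}
Put $y=(a,\delta,g,e_{12},e_{22},\varpi)$.

\begin{proposition}\label{prop:positive}
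Assume \eqref{eq:hyp}. There is $R_0>1$ such that, for every $b\ge0$ and every profile satisfying \eqref{eq:R}, one can choose $m$ so that
\[
\cE\ge0,\qquad \mathcal D\ge c\rho W|y|^2
\]
at every point.
\end{proposition}

\begin{proof}
We have $2J\ge-\frac12(V^2\delta^2+\varpi^2)$, $\rho V\le1$ and $\hp\ge F/2$. Hence $\cE\ge0$. For $\mathcal D$ we distinguish two cases according to the size of the normalized covolume.

\step{Step 1. Large covolume, arbitrary Mach number.}
Take $m=1$, and split the variables into
\[
y_{\rm I}=(X,\delta,g,g_{11},g_{12},g_{22}),\qquad y_{\rm II}=(a,e_{12},e_{22},\varpi,n).
\]
Since $W<1$, Proposition~\ref{prop:Q} gives $\cQ\ge cW|y_{\rm I}|^2$.

Next use $W\le F$, $\mu\le3/4$, $B=16$ and \eqref{eq:J}. Young's inequality gives
\begin{align*}
B\mu\frac FW|n|^2+\cR_1+\tfrac12|a|^2
&\ge\tfrac12|a|^2+J+\mu\bigl[(a_1+e_{22})n_2+e_{12}n_1\bigr]+2\varpi^2+8\mu|n|^2\\
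&\ge c|y_{\rm II}|^2-V\delta e_{22}.
\end{align*}
Every monomial in $\cR_2+\cF-\frac12|a|^2$ has a bounded coefficient. By inspection, each one contains either a component of $y_{\rm I}$ or a factor $\rho$. Consequently
\begin{align*}
\mathcal D&\ge cW\bigl(|y_{\rm I}|^2+\rho|y_{\rm II}|^2\bigr)
-C\rho W\bigl(|y_{\rm I}|^2+|y_{\rm I}||y_{\rm II}|+\rho|y_{\rm II}|^2\bigr)\\
&\ge(c-C\sqrt\rho)\,W\bigl(|y_{\rm I}|^2+\rho|y_{\rm II}|^2\bigr).
\end{align*}
Since $\rho\le1/b$, there is $b_0$ such that the conclusion holds for every profile with $b\ge b_0$.

\step{Step 2. Bounded covolume, small jump.}
Let $0\le b\le b_0$ and let $\Delta$ be small. Here we follow the argument of Huang--Xu~\cite{hx}, based on a large exponent $m$ and the acoustic kernel.

Put $\tilde y=(X,g_{11},g_{12},g_{22},n)$. Let $\cR^0$ and $\cF^0$ be the forms in $y$ obtained from $\cR_1+\cR_2$ and $\cF$ by setting $\tilde y=0$ and taking the sonic values
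\[
W=0,\qquad \tau=F=\frac1{\gamma+1},\qquad V=\gamma F,\qquad \rho=\rho_*:=\frac1{b+V}.
\]
By \eqref{eq:weakprofile} and \eqref{eq:coercive},
\begin{equation}\label{eq:weak}
\begin{split}
\mathcal D\ge{}& c|\tilde y|^2+W\bigl[c(\delta^2+|g|^2)+\rho_*(\cR^0+m\cF^0)\bigr]\\
&-C_mW\bigl(|\tilde y|^2+|\tilde y||y|+\Delta|y|^2\bigr).
\end{split}
\end{equation}
At the sonic values $A=a+Fg$. With $z=\rho_*V\in(0,1]$, expansion shows that
\begin{align*}
2\cF^0={}&\frac1{c_p}|a-c_vFg|^2+\frac1\gamma(A_1+V\delta-ze_{22})^2+\frac1\gamma(A_2+ze_{12})^2\\
&+\frac z\gamma\bigl[(2-z)(e_{12}^2+e_{22}^2)+2e_{12}\varpi+B\varpi^2\bigr].
\end{align*}
So $\cF^0\ge0$, and its kernel is the line
\[
e_{12}=e_{22}=\varpi=a_2=g_2=0,\qquad a_1=-F\delta,\qquad g_1=-\alpha\delta .
\]
On this line $\cR^0=F^2\delta g_1-F^2\delta g_1=0$, whereas $\delta^2+|g|^2$ is positive definite. By compactness of $[0,b_0]$ and of the unit sphere, we can fix $m$ so large that the bracket in \eqref{eq:weak} is at least $c|y|^2$. Since $W\le C\Delta^2$, the last line of \eqref{eq:weak} is then absorbed whenever $\Delta\le\Delta_0$, for some $\Delta_0>0$ independent of $b\in[0,b_0]$.

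\step{Step 3. Choice of $R_0$.}
We have $\rho_+/\rho_--1=\Delta/(b+V_+)\ge\Delta/(b+1)$. Put
\[
R_0=1+\frac{\Delta_0}{b_0+1}.
\]
A profile satisfying \eqref{eq:R} then has either $b\ge b_0$, or $b\le b_0$ and $\Delta\le\Delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\noindent\textbf{Step 1. Nonzero frequencies.}
Suppose that $D(\lambda,\xi)=0$ with $\re\lambda\ge0$ and $(\lambda,\xi)\ne0$. By (E1) there is a nonzero, exponentially decaying adjoint solution. Since $W>0$ everywhere, Propositions~\ref{prop:identity} and~\ref{prop:positive} force $y\equiv0$.

By \eqref{eq:vars}, $g=0$ gives $\nabla\chi=0$. Then $e=0$ gives $\nabla h_1=\nabla h_2=0$, and $a=0$ gives $\nabla h_0=0$. A decaying function with zero gradient vanishes, which is a contradiction.

\step{Step 2. The origin.}
The shock is extreme. Its upstream state is a source for the traveling-wave equation~\cite{gilbarg}, also in the transverse velocity directions, where $\mu u_j'=u_j$ for $j=2,3$. The connection is therefore transversal.

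For the law \eqref{eq:eos}, $\Gamma_+=\alpha U_+/V_+$ and $\mathrm{Ma}_+^2=V_+/(\gamma p_+)$. Also $\Delta=p_+-p_-$ by \eqref{eq:profile}. Since $V_+\le U_+$,
\[
(1+\Gamma_+)\Bigl(\frac{\rho_+}{\rho_-}-1\Bigr)\mathrm{Ma}_+^2
=\frac{V_++\alpha U_+}{\gamma U_+}\cdot\frac\Delta{p_+}\le1-\frac{p_-}{p_+}<1 .
\]
By (E2) and (E3), $D$ vanishes to exactly first order at the origin. This proves (D).

\step{Step 3. The nonlinear problem.}
We apply \cite[Theorem~1.10]{nguyen}; see also \cite{zumbrun}. That theorem concerns a Lax profile in dimension $d\ge2$ which satisfies (D) and the structural hypotheses (A1)--(A3), (H0)--(H5) of \cite{nguyen}. It states that perturbations small in $L^1\cap H^j$, with $j\ge[(d-1)/2]+4$, yield global solutions. These decay like $(1+t)^{-(d-1)/4}$ in $H^j$ and like $(1+t)^{-\frac{d-1}2(1-1/r)}$ in $L^r$, for $2\le r\le\infty$.

The structural hypotheses hold here for the usual reasons.
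\begin{itemize}\setlength{\itemsep}{1pt}
\item In the variables $(\rho,u,\theta)$ the system is smooth and symmetric hyperbolic--parabolic, because $p_\rho>0$ and $c_v>0$. It is genuinely coupled because $\mu,\nu,\kappa>0$. This gives (A1)--(A3) and (H0).
\item The density is transported with speed $U>0$, and the end states are noncharacteristic. This gives (H1) and (H2).
\item The profile is unique up to translation, which gives (H3).
\item The Euler characteristics have constant multiplicity and the system is rotationally invariant. This gives (H4) and (H5).
\end{itemize}
Taking $d=3$ and $j=5$ gives global existence and \eqref{eq:rate}.

Finally, every shock has $\rho_+<1/b$. If $b\rho_-\ge1/R_0$, then \eqref{eq:R} holds for every Mach number.
\end{proof}

\end{document}
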